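\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\bir}{\dashrightarrow}

\title{Thin exceptional sets in Manin's conjecture for big divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann, Sengupta and Tanimoto proved that, for a height attached to a nef and big
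divisor $L$, the subvarieties and covers which violate the growth rate in Manin's
conjecture contribute only a thin set of rational points. We replace nefness by a
condition on singularities: it is enough that $L$ is big and that $a(X,L)L$ is
$\Q$-linearly equivalent to a klt boundary. On a smooth variety of Fano type one thin
set then serves for all big divisors. The theorem extends to integral points with
respect to a smooth boundary. It becomes false if klt is weakened to lc.
\end{abstract}

\maketitle

\section{Introduction}

\textbf{Main results.}
Let $X$ be a smooth projective geometrically integral variety over a number field $k$,
let $D$ be a smooth reduced divisor on $X$, and let $L$ be a big $\Q$-divisor. The case
$D=0$ corresponds to rational points, and the general case to integral points on
$X\setminus D$. Put
$$
a(X,D,L)=\inf\{t\in\R \mid K_X+D+tL \text{ is pseudo-effective}\}.
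$$
The conjectures of Manin and Batyrev--Manin \cite{BM}, and their versions for integral
points \cite{CLT,W,Sa}, predict about $B^a(\log B)^{b-1}$ points of $L$-height at most
$B$ outside an exceptional set. Here $b$ is the dimension of a cone $\sC(X,p)$ recalled
in \ref{ss-ab}. When $D\neq 0$ this cone depends on a \emph{marking} $p$, which records
the part of $D$ near which points are counted.

The same prediction applies to subvarieties and covers. By a \emph{map of pairs} we mean
a morphism $f\colon Y\to X$ from a smooth projective geometrically integral variety,
generically finite onto its image, such that $D_Y:=f^{-1}(D)_{\rm red}$ is a divisor
with simple normal crossings (snc) over $\bar k$. If the pair $(a,b)$ of $Y$ is
lexicographically larger than that of $X$, then $f(Y(k))$ has to be put into the
exceptional set. Such points can be Zariski dense \cite{BT}, and the conjecture is only
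consistent if, all together, they form a thin set in the sense of Serre.

For $D=0$ and $L$ nef and big, this was proved by Lehmann, Sengupta and Tanimoto
\cite{LST}, following \cite{HJ,LT17,Sen} and using the boundedness of Fano varieties
\cite{Bir}. Their theorem does not cover the anticanonical height when $-K_X$ is big but
not nef, and some restriction is needed there: Manin's conjecture fails for certain
almost Fano varieties \cite{LT26}. For $D\ne0$ the relevant Fano pairs are unbounded, an
obstacle pointed out in \cite[\S1.2]{PSTV}. Our main theorem deals with both issues.

\begin{thm}\label{t-main}
Let $X,D,L$ be as above, with $a:=a(X,D,L)>0$. Assume that
$$
aL\sim_\Q A+E
$$
where $A$ is ample, $E\ge0$, and $(X,D+E)$ is plt with $\lfloor D+E\rfloor=D$. Then there
are a closed set $Z\subsetneq X$ and a thin set $\cZ\subset X(k)$ containing $Z(k)$ such
that every map of pairs $f\colon Y\to X$ satisfies the following.
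\begin{enumerate}
\item If $f(Y)\not\subset Z$, then $a(Y,D_Y,f^*L)\le a$.
\item If $f(Y(k))\not\subset\cZ$ and $a(Y,D_Y,f^*L)=a$, then for every marking $q$ of
$Y$ the map $f_*$ is injective on the span of $\sC(Y,q)$ and sends $\sC(Y,q)$ into
$\sC(X,f(q))$. In particular, $b(Y,q)\le b(X,f(q))$.
\end{enumerate}
\end{thm}

For $D=0$ the assumption says that $aL$ is $\Q$-linearly equivalent to a klt boundary,
or equivalently that $a$ is rational and the multiplier ideal $\mathcal J(\|aL\|)$ is
trivial. Example \ref{exa} shows that an lc boundary is not enough. The theorem concerns
the geometric invariants only, and we do not count points. We do not treat boundaries
$D$ with intersecting components.

\begin{cor}\label{c-fano}
Assume that there is $E\ge0$ such that $(X,D+E)$ is plt, $\lfloor D+E\rfloor=D$, and
$-(K_X+D+E)$ is ample. For instance, $D=0$ and $X$ is of Fano type. Then the conclusions
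of Theorem \ref{t-main} hold for every big $\Q$-divisor $L$, with $Z$ and $\cZ$
independent of $L$.
\end{cor}

\begin{cor}\label{c-nef}
The conclusions of Theorem \ref{t-main} hold if $L$ is nef and big, $a(X,D,L)>0$, and
the augmented base locus $\mathbf B_+(L)$ contains no component of $D$.
\end{cor}

For $D=0$ the second corollary is the thinness theorem of \cite{LST}. We do not use that
theorem.\\

\textbf{Sketch of the proof of Theorem \ref{t-main}.}
As in \cite{LST}, we bound the adjoint rigid maps $Y\to X$ and then apply Hilbert's
irreducibility theorem. The multiplicities of $f^*E$ are unbounded, so we truncate them
and treat the result as a boundary on $Y$. If $Y$ moves in a covering family, this loses
only divisors along which the family is ramified, and it does not destroy
pseudo-effectivity (Lemma \ref{l-moving}).

The boundary $D$ causes more trouble. The surfaces $\{(x,x^n,y)\}\subset\A^3$ are adjoint
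rigid for the hyperplane class, with $a=1+\frac1n$, and they are unbounded. Moving
$\epsilon D$ from the boundary to the polarisation gives a klt pair on $Y$ only when the
orders of tangency with $D$ are at most $1/\epsilon$. So we argue by induction. Suppose
that $Y$ is swept out by members of a fixed family of rigid subvarieties. Then the high
tangencies occur in fibres. Either they can be paid for by an ample divisor from the
base, or $Y$ is swept out by larger rigid subvarieties of bounded degree (Lemma
\ref{l-step}). The ACC theorems of \cite{HMX} make this alternative uniform.

In the arithmetic step we do not classify twists. We use Hilbert's theorem to keep one
fibre product irreducible, and then take norms of line bundles.\\

\textbf{Organization of the paper.}
Section 2 fixes notation and recalls what we need from the minimal model program.
Section 3 studies covering families. The boundedness of rigid maps is proved in Section
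4, and the results stated above are deduced in Section 5.

\section{Preliminaries}

We write $M\preceq M'$ if $M'-M$ is pseudo-effective. Our terminology for singularities
follows \cite{KM}. From \ref{ss-test} to the end of Section 4 we work over
$\bar k\subset\mathbb C$.

\subsection{The invariant $b$}\label{ss-ab}
Fix a finite set $\Sigma$ of places of $k$. A \emph{marking} of $X$ is a collection
$p=(p_v)_{v\in\Sigma}$ with $p_v\in X(k_v)$. The \emph{germs} at $p_v$ are the
irreducible components of $D_{k_v}$ through $p_v$. Let $\Pic(X;p)$ be the direct sum of
$\Pic(X)$ and the free group on the germs at all the $p_v$, modulo the relations which
identify the class of a divisor supported on $D$ with the sum of its germs, counted with
multiplicities. This is the group attached in \cite{W,Sa} to a face of the Clemens
complex. Classes of effective divisors and of germs are called \emph{effective}.

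Let $\sC(X,p)$ be the cone of homomorphisms $\Pic(X;p)\to\R$ which are non-negative on
effective classes and vanish on $K_X+D+a(X,D,L)L$, and put $b(X,p)=\dim\sC(X,p)$. For
$D=0$ this is the face of the cone of nef curves, and the invariant $b$, used in
\cite{LST}. The same definitions apply to $(Y,D_Y,f^*L)$ for a map of pairs, and there is
a pullback $f^*\colon\Pic(X;f(q))\to\Pic(Y;q)$. We write $f_*$ for its transpose.

\subsection{Test maps}\label{ss-test}
From now on we fix $X,D,E,A$ such that $A$ is an ample $\Q$-divisor, $E\ge 0$ is a
$\Q$-divisor, $(X,D+E)$ is plt, $\lfloor D+E\rfloor=D$, and $K_X+D+E+A$ is
pseudo-effective. By \cite{BCHM} there is an effective $N_X\sim_\Q K_X+D+E+A$. We fix
$r\ge2$ such that $rE$ and $rN_X$ are integral, and such that every divisor over $X$
other than a component of $D$ has log discrepancy greater than $\frac1r$ with respect to
$(X,D+E)$.

A \emph{test map} is a map of pairs $f\colon Y\to X$ whose image is not contained in
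$\Supp(D+E+N_X)$ and for which $f^{-1}\Supp(D+E)$ is snc. We allow $Y$ to be a point.
Let $\Delta_Y$ be the boundary whose coefficient along a prime divisor $\Gamma$ is
$$
1\ \text{ if }\Gamma\subset D_Y,\qquad\text{and}\qquad
\min\{\operatorname{mult}_\Gamma f^*E,\ 1-\tfrac1r\}\ \text{ otherwise.}
$$
Put
$$
\Theta_Y=K_Y+\Delta_Y+f^*A .
$$
If $g\colon Y'\to Y$ is a surjective generically finite morphism between test maps, then
\begin{equation}\label{e-cover}
\Theta_{Y'}\ge g^*\Theta_Y,
\end{equation}
and the difference is exceptional when $g$ is birational. Indeed, the crepant pullback of
$\Delta_Y$ is at most $g^*\Delta_Y$. Its coefficients are at most $1$, and at most
$1-\frac1r$ outside $D_{Y'}$ \cite[Proposition 5.20]{KM}.

Two test maps are \emph{equivalent} if they are birational over $X$. In families this is
a constructible condition, because it means that the fibre product over $X$ has a
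component mapping birationally to both factors. We call $Y$ \emph{rigid} if
$\kappa(\Theta_Y)=0$. In that case $N_Y$ denotes the unique effective $\Q$-divisor with
$N_Y\sim_\Q\Theta_Y$. These notions are applied to subvarieties through resolutions.

A \emph{family} of test maps consists of a smooth projective morphism $\cG\to\cS$ over a
smooth variety and a morphism $e\colon\cG\to X$, such that the fibres are test maps and
$e^{-1}\Supp(D+E)$ is relatively snc. It is \emph{dominant} if $e$ is dominant. A set of
test maps is \emph{bounded} if each of them is equivalent to a member of one of finitely
many families.

\begin{lem}\label{l-bab}
Fix $0<\epsilon\le\frac12$. Let $Y$ be a test map, $\Lambda$ an snc boundary on $Y$ with
coefficients at most $1-\epsilon$, and $M$ a semi-ample $\R$-divisor such that
$M-\frac12f^*A$ is nef. If $K_Y+\Lambda+M$ is pseudo-effective, then it has a good minimal
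model, and the general fibres of its Iitaka fibration belong to a bounded set of test maps
depending only on $\epsilon$.
\end{lem}
\begin{proof}
Choose $M$ general in its $\R$-linear equivalence class, so that $(Y,\Lambda+M)$ is
$\epsilon$-lc. As $M$ is big, a good minimal model exists by \cite{BCHM}. A general fibre
$W$ of the Iitaka fibration on this model carries a big $\epsilon$-lc boundary
$\Lambda_W+M_W\sim_\R-K_W$. Such varieties $W$ are bounded \cite[Corollary 1.2]{Bir}. The
transform of $\frac12A$ on $W$ is $\preceq-K_W$, so the linear system defining $W\bir X$
has bounded degree. Hence the graphs of these maps are bounded.
\end{proof}

For any test map and any sufficiently small $\epsilon>0$, the lemma applies to
\begin{equation}\label{e-klt}
\Theta_Y=K_Y+(\Delta_Y-\epsilon f^*D)+f^*(A+\epsilon D).
\end{equation}
This exchange between the reduced boundary and the polarisation is a standard device;
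compare \cite[Lemma 4.2]{BH}. It shows that $\Theta_Y$ has a good minimal model whenever
it is pseudo-effective, and likewise over a base. General fibres of its Iitaka fibration
are rigid. They are bounded if $Y$ runs through a bounded set, since $\epsilon$ can then
be fixed. If $Y$ is rigid, then the minimal model contracts $N_Y$ and is of Fano type, so
$Y$ is rationally connected \cite{Zh}.

The proof of the next lemma follows \cite[\S8]{DHP}.

\begin{lem}\label{l-gap}
Fix $n$, a finite set $I\subset[0,1]$, and $0<\delta\le1$. There is $0<t_1<\delta$ with
the following property. Let $(Y,B+\delta T)$ be a projective log smooth pair of dimension
at most $n$, where $B$ has coefficients in $I$ and $T$ is reduced and has no component in
common with $B$. Assume that $K_Y+B+\delta T$ is pseudo-effective but
$K_Y+B+(\delta-t_1)T$ is not. Then $K_Y+B+(\delta-t)T$ is not pseudo-effective for any
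$t>0$.
\end{lem}
\begin{proof}
By \cite{BCHM}, an MMP on $K_Y+B+(\delta-t_1)T$ with scaling ends with a Mori fibre space
$W$. The divisor $T_W$ is relatively ample, and $K_W+B_W+\tau T_W$ is trivial on a general
fibre for some $\tau\in(\delta-t_1,\delta]$. If $t_1$ is small, then the ACC for lc
thresholds \cite[Theorem 1.1]{HMX} shows that $(W,B_W+\delta T_W)$ is lc. The global ACC
\cite[Theorem 1.5]{HMX}, applied to a general fibre, then gives $\tau=\delta$ if $t_1$ is
small enough. So $K_W+B_W+(\delta-t)T_W$ is negative on general fibres for all $t>0$.
\end{proof}

\section{Covering families of test maps}

A test map $Y$ is called \emph{moving} if there is an effective integral divisor
$J\sim K_Y+D_Y-f^*(K_X+D)$ with the following property. If
$$
B_Y=D_Y+f^*E-J,
$$
then $(Y,B_Y)$ has finitely many lc places, none of them has centre in $f^{-1}\Supp E$,
and all other divisors over $Y$ have log discrepancy greater than $\frac1r$.

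If $g\colon Y'\to Y$ is as in \eqref{e-cover}, let $J'$ be the sum of $g^*J$ and the
logarithmic ramification divisor of $(Y',D_{Y'})\to(Y,D_Y)$. Then $(Y',B_{Y'})$ is the
crepant pullback of $(Y,B_Y)$. Hence covers of moving maps are moving, and the notion
depends only on the equivalence class.

\begin{lem}\label{l-moving}
Let $Y$ be moving, and put $R=\Delta_Y-B_Y$.
\begin{enumerate}
\item $R\ge0$, $rR$ is integral, $\Supp R=\Supp J$, and $\Theta_Y\sim_\Q f^*N_X+R$.
\item Every stratum of $D_Y$ of codimension at least two is contained in $\Supp J$.
\item If $Y'\to Y$ is birational, then $J'$ contains all the exceptional divisors.
\end{enumerate}
\end{lem}
\begin{proof}
We always have $R\le J$, with equality along each divisor where $\Delta_Y$ and $D_Y+f^*E$
agree. A divisor where they differ lies in $f^*E$, so its coefficient in $B_Y$ is less
than $1-\frac1r$. Its coefficient in $\Delta_Y$ is at least $1-\frac1r$, so it appears in
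$R$ with positive coefficient. This gives (1). A stratum contradicting (2) would carry
infinitely many divisors with log discrepancy at most $0$. Finally, an exceptional divisor
outside the logarithmic ramification divisor is an lc place of $(Y,D_Y)$. Its centre lies
in $\Supp J$ by (2), and (3) follows.
\end{proof}

\begin{lem}\label{l-general}
Let $\cG\to\cS$ be a dominant family, and let $P\ge0$ be a $\Q$-divisor such that
$(X,D+E+P)$ is lc. Then a general member $Y$ is moving, and $(Y,B_Y+f^*P)$ is sub-lc.
\end{lem}
\begin{proof}
Shrink $\cS$ and choose $l=\dim\cG-\dim X$ general functions on it. Then
$\cG\to X\times\A^l$ is dominant and generically finite. Let $\mathcal J$ be its
logarithmic ramification divisor with respect to $D\times\A^l$, and put
$J=\mathcal J|_Y$. Then $B_Y$ is the restriction of the crepant pullback of
$(D+E)\times\A^l$. By \cite[Proposition 5.20]{KM}, this pullback has the required
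properties on $\cG$, and it is still sub-lc after adding $e^*P$. These properties can be
read off from the coefficients on a log resolution. So they pass to a general fibre.
\end{proof}

A \emph{rigid family} is a dominant family over an irreducible base whose members are
rigid and moving, and for which $e$ is generically finite. The last condition implies
that shrinking the base discards only members with image in a fixed proper closed subset
of $X$. We use this repeatedly. The following lemma replaces the results of
\cite{LT17,Sen} on families of adjoint rigid subvarieties and covers.

\begin{lem}\label{l-families}
Given a bounded set of rigid test maps, there are a closed set $Z\subsetneq X$ and
finitely many rigid families such that every map in the set with image not contained in
$Z$ is equivalent to a member of one of these families. If the set consists of
subvarieties, then the families can be chosen to parametrise distinct subvarieties.
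\end{lem}
\begin{proof}
By noetherian induction it is enough to consider a dominant family $\cG\to\cS$ with $\cS$
irreducible and with a dense set of rigid members. General members are moving by Lemma
\ref{l-general}. After shrinking $\cS$ there is a relative good minimal model
$\overline\cG\to\cS$ which restricts to a minimal model of each member. So all members
are rigid, and we are done if $e$ is generically finite. If it is not, we will find a
proper closed subset $\cS_1\subset\cS$ such that a general member is equivalent to a
member over $\cS_1$. This completes the induction. It also proves the last sentence,
because for a family of distinct subvarieties there can be no such $\cS_1$.

Consider
$$
\phi\colon T_{\cG/\cS}(-\log D_\cG)\longrightarrow e^*T_X(-\log D),
$$
and let $c$ be the generic rank of its cokernel. Take $c$ vector fields on $\cS$ and lift
them locally to logarithmic vector fields on $\cG$. Taking the determinant of their images
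together with $\phi$ gives, on each member $Y$, a section of
$\mathcal O_Y(K_Y+D_Y-f^*(K_X+D))=\mathcal O_Y(J)$. Since $J$ is supported on $N_Y$, this
bundle has only one section up to scalars. So the ratios of all these determinants are
functions on $\cS$. Therefore the kernel of the induced surjection
$T_\cS\otimes\bar k(\cG)\to\operatorname{coker}\phi\otimes\bar k(\cG)$ is defined over
$\bar k(\cS)$. It is non-zero as $e$ is not generically finite.

After shrinking $\cS$, we get a nowhere vanishing vector field $\xi$ on $\cS$ with a
rational lift $\tilde\xi$ which is killed by $de$. Where one of the determinants does not
vanish, $\phi$ is the inclusion of a subbundle and so $\tilde\xi$ is regular. Thus the
poles of $\tilde\xi$ are contracted by $\cG\bir\overline\cG$, and $\tilde\xi$ is a
regular vector field on the normal variety $\overline\cG$. Over $\mathbb C$, its flow
identifies the fibres along each integral curve of $\xi$, compatibly with their rational
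maps to $X$. Let $\cS_1$ be a hypersurface which is not everywhere tangent to $\xi$. The
set of members which are equivalent to a member over $\cS_1$ is constructible and contains
a non-empty analytic open set. So it contains a dense Zariski open set.
\end{proof}

\section{Preparations for the proof of Theorem \ref{t-main}}

Let $\cF\to\cS$ be a rigid family of distinct subvarieties. A subvariety $V\subset X$ is
\emph{swept out} by a subvariety $S\subset\cS$ if the part of $\cF$ over $S$ maps
birationally to $V$.

\begin{lem}\label{l-step}
For such a family there are a closed set $Z\subsetneq X$ and a bounded set $\mathcal B$
of rigid subvarieties, of larger dimension than the members of $\cF$, with the following
property. If $V\not\subset Z$ is swept out by $S\subset\cS$, then either
$\kappa(\Theta_V)\ge\dim S$, or $V$ has a rational fibration whose general fibres belong
to $\mathcal B$.
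\end{lem}
\begin{proof}
We may enlarge $Z$ finitely many times, and so assume that $V$ and $S$ are not contained
in any proper closed subsets of $\cF$ and $\cS$ fixed in advance.\\

\emph{Step 1. Models and constants.}
Compactify, so that $\pi\colon\cF\to\cS$ and $e\colon\cF\to X$ are morphisms of smooth
projective varieties. Let $T$ be a general very ample divisor on $\cS$. We write $T$ also
for its pullbacks. The divisor $T_X:=e_*T$ contains no component of $D$. Since $T$ is nef,
the negativity lemma over the Stein factorization of $e$ gives
$$
C:=e^*T_X-T\ge0 .
$$
Fix a rational number $0<\delta<1$ such that $\frac14A-\delta T_X$ is ample and
$(X,D+E+P)$ is lc, where $P=2(r+1)\delta T_X$.

By \cite[Theorem 2.1]{AK}, after modifying $\cF$ and $\cS$ we can assume that $\pi$ is
toroidal with respect to snc boundaries, and that the boundary of $\cF$ contains
$e^{-1}\Supp(D+E+T_X)$. The divisor $T$ is now free and big on $\cS$. Write
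$e^*D=D^h+D^v$, where $D^h$ is horizontal and $D^v$ is vertical over $\cS$. Fix a rational
number $0<\epsilon\le\frac1{2r}$ such that $\frac14A+\epsilon D$ is ample, the
coefficients of $\epsilon D^h$ are at most $1$, and $\frac\delta2T-\epsilon D^v$ is
$\Q$-linearly equivalent to an effective divisor.

Let $0<s\le\frac12$ be a rational number, to be fixed in Step 2. Consider a test map $Y$
which factors through $\cF$, and such that the preimage of the boundary of $\cF$ is an snc
divisor. Let $\Lambda_Y$ be obtained from
$$
\Delta_Y+s\delta C-s\epsilon f^*D
$$
by replacing each coefficient with the nearest point of $[0,1-s\epsilon]$. Put
$$
\Xi_Y=K_Y+\Lambda_Y+f^*(A+s\epsilon D-s\delta T_X).
$$
Without the truncation this would be $\Theta_Y-s\delta T$. The formation of $\Xi_Y$
commutes with birational pushforward and with restriction to a general fibre of a
fibration. Lemma \ref{l-bab} applies to $\Xi_Y+tT$ for all $t\ge0$.\\

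\emph{Step 2. Covering families.}
We claim that $s$ can be chosen so that the following holds. Let $Y$ be as in Step 1, and
assume that it is moving and that $(Y,B_Y+f^*P)$ is sub-lc. Then
\begin{equation}\label{e-lower}
\Xi_Y\succeq(1-s)\Theta_Y-s\delta T,
\end{equation}
and either $\Xi_Y$ is pseudo-effective, or $\Theta_Y-tT$ is not pseudo-effective for any
$t>0$.

Let $d,\rho,c$ be the coefficients of a prime divisor in $\Delta_Y,R,\delta C$. The sub-lc
condition gives $2(r+1)c\le1-d+\rho$. Since $r\rho$ is an integer,
$$
c\le\tfrac12\rho\ \text{ if }\rho>0,\qquad c\le\tfrac12(1-d)\ \text{ if }\rho=0 .
$$
Recall that either $d=1$ and the divisor lies in $f^*D$, or $d\le1-\frac1r$. Hence the
truncation from above does nothing if $\rho=0$, and it lowers the coefficient by at most
$sc$ if $\rho>0$. So $\Xi_Y\ge\Theta_Y-s\delta T-sR$. As $R\preceq\Theta_Y$ by Lemma
\ref{l-moving}, this proves \eqref{e-lower}.

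Let $C'$ be the part of $C$ whose components are not in $R$. Let
$A'\sim_\Q f^*(A-\delta T_X)$ be a fixed small multiple of a general member of a fixed
free linear system, and put $B=\Delta_Y+\delta C'+A'$. By the inequalities above, $B$ is
an snc boundary with coefficients in a fixed finite set. Moreover,
$$
\tfrac12\Theta_Y\ \preceq\ K_Y+B+\delta T\ \sim_\Q\ \Theta_Y-\delta(C-C')\ \le\ \Theta_Y .
$$
Apply Lemma \ref{l-gap} with a general member of $|T|$. It gives $t_1>0$, independent of
$Y$ and $s$, such that either $\Theta_Y-t_1T$ is pseudo-effective, or
$\frac12\Theta_Y-tT$ is not pseudo-effective for any $t>0$. By \eqref{e-lower}, the claim
holds once $s\delta\le(1-s)t_1$. We fix such an $s$.\\

\emph{Step 3. A resolution of $V$.}
Regard $V$ as a subvariety of $\cF$. Locally in the \'etale topology, $\cF$ is a product
$\cF_1\times\A^h$, where the horizontal boundary consists of the coordinate hyperplanes of
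$\A^h$, while $\pi$ and the vertical boundary come from $\cF_1$. Thus $V$ is locally a
product as well. Resolve $V$, together with the vertical boundary, by a procedure which
commutes with smooth morphisms \cite[Chapter 3]{Ko}, and call the result $V$ again. The
local products are preserved. So $V$ is a test map as in Step 1, its general fibre $F$ over
$S$ is a fibre of $\pi$, and $D^h|_V$ has no component which is vertical over $S$.

It follows that $\Delta_V-s\epsilon D^h|_V\ge0$. Hence
$\Lambda_V\le\Delta_V+s\delta C-s\epsilon D^h|_V$, that is,
\begin{equation}\label{e-upper}
\Xi_V\le\Theta_V-s\delta T+s\epsilon D^v|_V .
\end{equation}
If $\Xi_V$ is pseudo-effective, then it is $\Q$-linearly equivalent to an effective
divisor. By \eqref{e-upper} and the choice of $\epsilon$, so is
$\Theta_V-\frac{s\delta}2T$. As $T$ is big on $S$, we get $\kappa(\Theta_V)\ge\dim S$.\\

\emph{Step 4. Enlarging the fibres.}
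Assume that $\Xi_V$ is not pseudo-effective. By Lemma \ref{l-general}, \eqref{e-lower}
and \eqref{e-upper} we have $(1-s)\Theta_F\preceq\Xi_F\le\Theta_F$. Thus $\Xi_F$ has
Kodaira dimension and numerical dimension zero. So there is a smallest $t_0$ such that
$\Xi_V+t_0T$ is pseudo-effective, and $t_0>0$. Let $V\bir S'$ be its Iitaka fibration. It
contracts the fibres $F$, so it factors through $S\bir S'$. This last map is not
generically finite, since otherwise $\Xi_V+tT$ would be pseudo-effective for some $t<t_0$.

Let $F'$ be a general fibre of $V\bir S'$, taken on a resolution which dominates the good
minimal model. On the corresponding fibre of the minimal model, the transform of $\Xi_V$
is numerically equivalent to $-t_0T$, and $T$ is not numerically trivial. Therefore
$\Xi_{F'}$ is not pseudo-effective.

By Lemma \ref{l-bab}, the fibres $F'$ are bounded independently of $V$. They are also
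bounded as subvarieties of $\cF$, because $e^*A$ is big and we may assume that they are
not contained in $\mathbf B_+(e^*A)$. Stratify their parameter space and enlarge $Z$. We
can then assume that $F'$ is a member of a dominant family, general enough for Lemma
\ref{l-general} to apply with the divisor $P$. So $\Theta_{F'}$ is pseudo-effective, and
by Step 2 no $\Theta_{F'}-tT$ with $t>0$ is pseudo-effective.

The Iitaka fibration of $\Theta_{F'}$ contracts the rigid fibres $F$. By what we have just
shown, its general fibres $F''$ are strictly larger than $F$. They are rigid, and they are
bounded by the remarks following \eqref{e-klt}. Let $\mathcal B$ be the set of all the
$F''$. The Iitaka fibration of $\Theta_V$ relative to $S'$ is then the required fibration.
\end{proof}

\begin{prop}\label{p-bounded}
There are a closed set $Z\subsetneq X$ and finitely many rigid families such that every
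test map $Y$ with image not contained in $Z$ satisfies the following.
\begin{enumerate}
\item $\kappa(\Theta_Y)\ge0$.
\item If $Y$ is rigid, then it is equivalent to a member of one of these families, and at
most one component of $D_Y$ is not contained in $N_Y$.
\end{enumerate}
\end{prop}
\begin{proof}
We first treat subvarieties. The points of a suitable open subset of $X$ form a rigid
family, and it sweeps out every subvariety meeting this open set. Apply Lemma
\ref{l-step} to it, and apply Lemma \ref{l-families} to the resulting set $\mathcal B$.
Repeat this with each new family. The dimension of the members goes up each time, so only
finitely many families occur. Thus every subvariety $V$ not contained in some fixed closed
set $Z\subsetneq X$ is swept out by a subvariety $S$ of the base of one of these families,
with $\kappa(\Theta_V)\ge\dim S$. If $V$ is rigid, then $S$ is a point and $V$ is a member
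of the family.

Now (1) follows from \eqref{e-cover}. Let $Y$ be rigid. By \eqref{e-cover} its image is
rigid, hence moving. So $Y$ is moving and $N_Y=f^*N_X+R$. Passing to a higher model, we
can assume that $\Supp(\Delta_Y+N_Y)$ is snc. Let $D_0$ be the sum of the components of
$D_Y$ which are not in $N_Y$. They are pairwise disjoint by Lemma \ref{l-moving}(2).
Write $\Delta_Y-N_Y=D_0+B'$. The coefficients of $B'$ are less than $1$, and
$-(K_Y+D_0+B')\sim_\Q f^*A$ is nef and big. By Kawamata--Viehweg vanishing, the map
$$
H^0(Y,\lceil-B'\rceil)\longrightarrow H^0(D_0,\lceil-B'\rceil|_{D_0})
$$
is surjective. The divisor $\lceil-B'\rceil$ is effective and supported on $N_Y$, so the
left hand side has dimension one. Hence $D_0$ has at most one component.

It remains to bound $Y$. Let $m$ be the multiplicity of $D_0$ in $f^*D$, with $m=1$ if
$D_0=0$. Fix a rational number $0<\epsilon_0\le\frac1r$ such that $\frac12A+\epsilon_0D$
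is ample, and put
$$
\epsilon=\min\{\epsilon_0,\tfrac1m\},\qquad
\Lambda=\Delta_Y-\epsilon mD_0-\tfrac1r(D_Y-D_0).
$$
The coefficients of $\Lambda$ lie in $[0,1-\epsilon_0]$, and
$$
K_Y+\Lambda+f^*(A+\epsilon D)\sim_\Q N_Y-\tfrac1r(D_Y-D_0)+\epsilon(f^*D-mD_0).
$$
The right hand side is effective because $rN_Y$ is integral, and it is supported on
$N_Y$. So its Kodaira dimension is zero, and $Y$ belongs to a bounded set by Lemma
\ref{l-bab}. We conclude by Lemma \ref{l-families}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
For use in Corollary \ref{c-fano} we prove slightly more. Let $X,D,E,A$ be as in
\ref{ss-test} and defined over $k$, and choose $N_X$ over $k$. We construct $Z$ and $\cZ$
from these data alone. We then prove (1) and (2) for any $L$ with
$$
aL\sim_\Q A+E+N,\qquad N\ge0,
$$
and any $f$ whose image is not contained in $\Supp N$. The theorem is the case $N=0$.\\

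\emph{Step 1. The thin set.}
Take the finitely many rigid families $\cG\to\cS$ of Proposition \ref{p-bounded}. Their
members are rationally connected. So, after a generically finite base change and shrinking
$\cS$, finitely many divisors on $\cG$ span the rational Picard group of every geometric
member. Compactify $\cG$ so that $e\colon\cG\to X$ is a morphism of smooth projective
varieties. The variety $\cG$, the map $e$ and these divisors are defined over a finite
extension of $k$. We use this to regard $\cG$ as an integral $k$-scheme, generically finite
over $X$.

Let $X_1\subset X$ be an open set, with complement of codimension at least two, over which
$e$ is finite and flat. Since $D$ is smooth, all divisors contracted by $e$ lie in the
logarithmic ramification divisor. Therefore, after shrinking $\cS$, every divisor on a
member $G$ which maps into $X\setminus X_1$ lies in $J$, and hence in $N_G$. By Lemma
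\ref{l-moving}(3), the same holds on every test map equivalent to $G$.

Let $Z$ be a proper closed subset of $X$ defined over $k$. We choose it to contain
$\Supp(D+E+N_X)$, the closed set of Proposition \ref{p-bounded} and the images of all
discarded members, and so that each $e$ is finite and \'etale over $X\setminus Z$. Let
$\cZ$ be the union of $Z(k)$ and the set of points $x\in X(k)\setminus Z$ such that
$e^{-1}(x)$ is disconnected for one of the families. This set is thin by
\cite[\S3.3]{Ser}.\\

\emph{Step 2. The invariant $a$, and null divisors.}
Let $f\colon Y\to X$ be a map of pairs with image not contained in $Z\cup\Supp N$. Let
$\widetilde Y\to Y$ be a birational morphism from a test map defined over $k$. We write $f$
also for $\widetilde Y\to X$. We have
\begin{equation}\label{e-compare}
K_{\widetilde Y}+D_{\widetilde Y}+af^*L\ \sim_\Q\
\Theta_{\widetilde Y}+(D_{\widetilde Y}+f^*E-\Delta_{\widetilde Y})+f^*N,
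\end{equation}
and the last two terms are effective. So (1) follows from Proposition \ref{p-bounded}(1)
by pushing forward to $Y$.

We can assume that the Iitaka fibration of $\Theta_{\widetilde Y}$ is a morphism
$\widetilde Y\to S_Y$. Its general fibre $G$ is rigid, and it is equivalent to a member of
one of our families $\cG\to\cS$. Call a geometric prime divisor on $\widetilde Y$
\emph{null} if it lies in the support of an effective $\Q$-divisor which is $\Q$-linearly
equivalent to $\Theta_{\widetilde Y}$. Call a $\Q$-divisor null if all its geometric
components are null. Divisors which are vertical over $S_Y$ are null, and so are the
horizontal ones whose restriction to $G$ lies in $N_G$. This has three consequences.
\begin{itemize}
\item[(a)] At most one geometric component of $D_{\widetilde Y}$ is not null, by
Proposition \ref{p-bounded}(2).
\item[(b)] $f^*N_X$ is null, by Lemma \ref{l-moving}(1).
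\item[(c)] If $M$ is an effective divisor on $X$, then $f^*\mathcal O_X(M)$ is the class of
an effective divisor plus a null divisor. Indeed, by semicontinuity $\mathcal O_X(M)$ has a
non-zero section on every member of $\cG$, and hence on the generic fibre of
$\widetilde Y\to S_Y$.
\end{itemize}

\medskip
\emph{Step 3. Norms.}
Assume that there is $y\in Y(k)$ with $f(y)\notin\cZ$. We claim:
\begin{itemize}
\item[(d)] $\Pic(\widetilde Y)_\Q$ is spanned by $f^*\Pic(X)$ and null divisors defined
over $k$.
\end{itemize}

Over $Y\setminus f^{-1}Z$, the scheme $Y\times_X\cG$ is a finite \'etale cover, and its
fibre over $y$ is connected. So this cover is connected, and it is integral because $Y$ is
normal. Put $Y_1=f^{-1}X_1\subset\widetilde Y$ and $Y''=Y_1\times_X\cG$. The scheme $Y''$
is finite and flat over $Y_1$, and its generic fibre is integral. Hence $Y''$ is integral.

Equivalence is a constructible condition. So after a generically finite base change
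$S'\to S_Y$, the fibration $\widetilde Y\to S_Y$ becomes birational over $X$ to the
pullback of $\cG$ along a map $S'\to\cS$. Let $Y'$ be a smooth projective model of this
base change, with morphisms $g\colon Y'\to\widetilde Y$ and $u\colon Y'\to\cG$ over $X$.

Let $M\in\Pic(\widetilde Y)$. By the choice of the divisors in Step 1, there is
$M'\in\Pic(\cG)_\Q$ with
$$
g^*M\sim_\Q u^*M'+M'',
$$
where each component of $M''$ is either vertical over $S'$, or restricts on a general
fibre to a divisor which is exceptional over the corresponding member of $\cG$. All of this
is defined over a finite extension of $k$, and we regard $Y'$ as an integral $k$-scheme.
The divisor $g_*M''$ is defined over $k$, and it is null by Lemma \ref{l-moving}(3).

Over $Y_1$, the map $g$ factors as $Y'\to Y''\to Y_1$. Since $Y''$ is integral, the first
map is surjective and generically finite, say of degree $l$. Norms along finite flat
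morphisms commute with base change. Thus on $Y_1$ we have
$$
g_*u^*M'\sim_\Q l\Nm_{Y''/Y_1}(M'|_{Y''})=l\,f^*\Nm_e(M'),
$$
where $\Nm_e(M')\in\Pic(X_1)_\Q=\Pic(X)_\Q$. Every divisor in $\widetilde Y\setminus Y_1$
is null by Step 1. As $g_*g^*M=(\deg g)M$, the claim follows.\\

\emph{Step 4. The invariant $b$.}
Assume in addition that $a(Y,D_Y,f^*L)=a$. Let $q$ be a marking of $Y$, put $p=f(q)$, and
let $\gamma\in\sC(Y,q)$. By \eqref{e-compare} and averaging over the Galois group, the
support of the pushforward to $Y$ of any null divisor lies in the support of an effective
$\Q$-divisor, defined over $k$, which is $\Q$-linearly equivalent to $K_Y+D_Y+af^*L$. The
class of this divisor in $\Pic(Y;q)_\Q$ is a positive combination of the classes of its
components outside $D_Y$ and of its germs. Since $\gamma$ vanishes on the class, it vanishes
on each term. Hence $\gamma$ kills the pushforwards of null divisors defined over $k$, and
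the germs of null components of $D_Y$. For the same reason it kills $f^*N$.

The pullback of a germ of $D$ is a sum of germs. Together with (c), this shows that
$f_*\gamma$ is non-negative on effective classes. By (b), $f_*\gamma$ vanishes on
$K_X+D+aL\sim_\Q N_X+N$. So $f_*\gamma\in\sC(X,p)$.

Finally, let $\gamma$ be in the span of $\sC(Y,q)$, and assume that $f_*\gamma=0$. By (d),
$\gamma$ vanishes on $\Pic(Y)$. By (a), there is at most one germ at each $q_v$ which is
not null. If there is one, then it occurs with positive coefficient in the pullback of the
germ of $D$ at $p_v$, and all the other germs in this pullback are null. So $\gamma$
vanishes on all germs, and $\gamma=0$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-fano}]
Put $A=-(K_X+D+E)$. The variety $X_{\bar k}$ is of Fano type. So its rational Picard group
equals its rational N\'eron--Severi group, and its pseudo-effective cone is generated by
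finitely many effective divisors \cite[Corollary 1.3.2]{BCHM}. Let $N_0$ be the union of
their Galois conjugates. For any big $L$, the number $a=a(X,D,L)$ is positive and rational,
and $K_X+D+aL\sim_\Q N$ for some $N\ge0$ defined over $k$ and supported on $N_0$. Thus
$aL\sim_\Q A+E+N$. The proof of Theorem \ref{t-main} applies after adding $N_0$ to $Z$ and
$N_0(k)$ to $\cZ$.
\end{proof}

We now show that the condition on singularities in Theorem \ref{t-main} cannot be relaxed.

\begin{exa}\label{exa}
Let $S$ be a K3 surface containing infinitely many smooth rational curves, for instance an
elliptic K3 surface with infinitely many sections. Let $M$ be an ample line bundle on $S$,
and let $X=\mathbb P(\mathcal O\oplus M)$. Denote by $S_-$ and $S_+$ the disjoint sections
with normal bundles $M^{-1}$ and $M$.

Take $D=0$ and $L=-K_X\sim S_-+S_+$. Then $L$ is big, $a(X,0,L)=1$, and $(X,S_-+S_+)$ is
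lc. Over a smooth rational curve of $M$-degree $n$ lies a Hirzebruch surface
$V\cong\mathbb F_n$. If $\sigma$ is its negative section and $\Phi$ is a fibre, then
$$
K_V+tL|_V\equiv 2(t-1)\sigma+((t-1)n-2)\Phi .
$$
So $a(V,0,L|_V)=1+\frac2n>1$. These surfaces are Zariski dense, and part (1) of Theorem
\ref{t-main} fails.

Next take $D=S_-$ and $L=S_+$. Now $L$ is nef and big, $\mathbf B_+(L)=D$, and
$a(X,D,L)=1$. The same surfaces again have invariant $1+\frac2n$. So the condition on
$\mathbf B_+(L)$ cannot be dropped from Corollary \ref{c-nef}.
\end{exa}

\begin{proof}[Proof of Corollary \ref{c-nef}]
Write $L\sim_\Q A_1+E_1$, where $A_1$ is ample and $E_1\ge0$ contains no component of $D$.
For rational $t>0$ and small rational $\eta>0$ we have
$$
tL\sim_\Q\big((t-\eta)L+\eta A_1\big)+\eta E_1 .
$$
The first term is ample, and $(X,D+\eta E_1)$ is plt. It remains to check that
$a=a(X,D,L)$ is rational. Choose rational numbers $0<t_1<a<t_2$. By the displayed formula
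and the perturbation used in \eqref{e-klt}, we can write
$K_X+D+t_iL\sim_\Q K_X+\Gamma_i+A_0$, where $(X,\Gamma_i+A_0)$ is klt and $A_0$ is an
ample $\Q$-divisor independent of $i$. On the segment joining these two boundaries, the
pseudo-effective locus is a rational interval \cite[Corollary 1.1.5]{BCHM}. Hence $a$ is
rational, and Theorem \ref{t-main} applies.
\end{proof}

\end{document}
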